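\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill$\Box$\medskip}
\newcommand{\Table}{\mathsf{Table}}
\newcommand{\PP}{\mathcal{P}}

\title{Faster Extended Regular Expression Matching\\ via Separator Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An extended regular expression may use intersection and complement in addition to concatenation, union, and star. Let $R$ be such an expression of length $m$ with $k \geq 1$ intersections and complements, and let $Q$ be a string of length $n$. We show how to decide whether $R$ matches $Q$ in
\[
O(kn^{\omega} + mn^{\omega-1})
\]
time and $O(n^2+m)$ space, where $\omega$ is the exponent of matrix multiplication. In the best previous bound the second term is $mn^2$ up to logarithmic factors. For constant $k$ we thus obtain the first algorithm that is truly subcubic in the input size $n+m$, which was not known even for a single intersection. We also show that a polynomial improvement of either term would speed up clique detection on a batch of graphs.
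\end{abstract}

\section{Introduction}
A pattern is often most easily described by saying what a string must not contain, or by listing several conditions that it must meet at once. \emph{Extended regular expressions} express this directly through two additional operators, complement and intersection, which we call the \emph{extended operators}. The \textsc{Extended Regular Expression Matching} problem is to decide whether a string $Q$ belongs to the language of an extended regular expression $R$. Throughout, $n$ is the length of $Q$, $m$ is the length of $R$, and $k$ is the number of extended operators in $R$. For $k=0$, Thompson's algorithm~\cite{Thompson} takes $O(nm)$ time. A single extended operator already makes the problem much harder.

The problem goes back to the 1979 textbook of Hopcroft and Ullman~\cite{HU}, whose dynamic program takes $O(n^3m)$ time. Several $O(n^2m)$ time algorithms were later announced but turned out to be flawed; see~\cite{BGJ,NNT} for this history. Yamamoto~\cite{Yamamoto} obtained $O(n^3\lambda+n^2m)$ time for a structural parameter $\lambda\leq k$. Yamamoto and Miyazaki~\cite{YM} obtained $O((n^3k+n^2m)/w+n+m)$ time with $w$-bit words. The best known bound is due to Bille, G{\o}rtz, and Jessen~\cite{BGJ}. They observed that fast matrix multiplication brings the dynamic program down to $O(n^\omega m)$ time, and improved this to
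\begin{equation}\label{eq:previous}
O\left(kn^\omega+\frac{n^2m}{\max(w/\log w,\ \log(n+m))}+m\right)
\end{equation}
time and $O(n^2\log k/w+n+m)=O(n^2+m)$ space. Nogami, Nakamura, and Terauchi~\cite{NNT} showed that the factor $n^\omega$ cannot be lowered polynomially under the clique hypothesis, even for very short expressions.

These results leave open whether the term $n^2m$ is needed. It is the cost of running an automaton from every position of $Q$, and only logarithmic factors have been removed from it. As a consequence, the best bound for $m=\Theta(n)$ is essentially cubic even if $R$ has just one extended operator. We show that the term is not needed.

We use a unit-cost RAM with word length $w\geq\log(n+m)$, count space in words, and assume $n\geq1$. We let $\omega\in(2,3]$ be any constant such that two Boolean $r\times r$ matrices can be multiplied in $O(r^\omega)$ time and $O(r^2)$ space. One may take $\omega=2.372$~\cite{ADVXXZ}, and a recent preprint~\cite{OpenAI} allows any $\omega>9/4$.

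\begin{theorem}\label{thm:main}
For an expression of length $m$ with $k\geq1$ extended operators and a string of length $n$, \textsc{Extended Regular Expression Matching} can be solved deterministically in $O(kn^\omega+mn^{\omega-1})$ time and $O(n^2+m)$ space.
\end{theorem}

To compare with (\ref{eq:previous}), take $w=\Theta(\log(n+m))$. Up to a logarithmic factor, the second term drops by $n^{3-\omega}$, which is about $n^{3/4}$ with the bound of~\cite{OpenAI}. The whole running time is now $O(kn^\omega)$ for all $m\leq kn$, where previously this required roughly $m\leq kn^{\omega-2}$. For constant $k$ it is $O((n+m)^\omega)$. We gain nothing in the worst case when $k=\Theta(m)$.

The first term can be reduced for expressions with little nesting. Call a subexpression \emph{impure} if it contains an extended operator. Call an operator \emph{costly} if it lies inside an operand of an extended operator and is either a star with an impure operand or a concatenation of two impure operands.

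\begin{theorem}\label{thm:refined}
If the expression has $c$ costly operators, the problem can be solved in time
\[
O(cn^\omega+k^{3-\omega}m^{\omega-2}n^2+mn^{\omega-1}).
\]
\end{theorem}

For example, an expression with constantly many extended operators, none of them inside another, is matched in $O(m^{\omega-2}n^2)$ time when $m\leq n$. Finally, both terms of Theorem~\ref{thm:main} correspond to a natural barrier.

\begin{theorem}\label{thm:reduction}
Fix an integer $h\geq1$. Given $g$ graphs on $\nu$ vertices each, we can construct in $O(g\nu^{h+1}+g\nu^3)$ time a string $Q$ of length $O(\nu^{h+1})$ and an expression $R$, such that $R$ matches $Q$ iff one of the graphs has a clique on $3h$ vertices. We may choose to have either
\begin{itemize}
\item[(a)] $k=1$ and $m=O(g\nu^{h+1})$, or
\item[(b)] $k=O(g)$ and $m=O(g\nu^3)$.
\end{itemize}
\end{theorem}

The algorithm of Ne\v{s}et\v{r}il and Poljak~\cite{NP} solves this clique problem in $O(g\nu^{\omega h})$ time. By Theorem~\ref{thm:reduction}, a polynomial improvement of either term in Theorem~\ref{thm:main} would beat that bound for large batches. An $O((n+m)^{\omega-\varepsilon})$ time algorithm for one intersection would beat it already for a single graph.

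Our main tool is the \emph{separator tree} of Bille~\cite{Bille}. It recursively cuts a Thompson automaton into parts that meet in only two states. Bille uses it to compute one $\epsilon$-closure, handling a whole level of the tree with a few word operations. We use the same narrow cuts to run the automaton from all positions of $Q$ at once, with matrix products in place of word operations. The point is to cut the automaton and the string \emph{at the same rate}. A part with $r$ states and a substring of length $r$ span about $r^2$ configurations, but only $O(r)$ of these interact with the rest of the computation. Such blocks can therefore be merged in $O(r^\omega)$ time. In this way a subexpression of length $n$ is handled at the price of a single matrix product.

Several other ingredients are also taken from earlier work. Merging boundary-to-boundary tables is nested dissection~\cite{LRT}, which has been applied to paths in digraphs~\cite{Cohen} and to alignment grids~\cite{AALM}. Square-root separators in layered graphs of this kind are familiar in graph theory~\cite{DMW}. Cutting both the automaton and the string is used for tabulation in~\cite{BT}; see also~\cite{BG}. The reduction in Sec.~\ref{sec:reduce} follows Bille, G{\o}rtz, and Jessen~\cite{BGJ}, with a size limit on clusters as in~\cite{Myers,Bille}. Our contribution is to combine the separator tree with a matching decomposition of the string, and to derive the bounds above from it.

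We fix notation in Sec.~\ref{sec:prelim} and reduce the problem to short ordinary expressions in Sec.~\ref{sec:reduce}. A simple way of handling these, given in Sec.~\ref{sec:simple}, recovers the $n^2m$ term. Sec.~\ref{sec:fast} removes this bottleneck and proves Theorems~\ref{thm:main} and~\ref{thm:refined}. Sec.~\ref{sec:clique} proves Theorem~\ref{thm:reduction}, and Sec.~\ref{sec:remarks} lists extensions and open questions.

\section{Extended Regular Expressions and Finite Automata}\label{sec:prelim}
Every $\alpha\in\Sigma\cup\{\epsilon\}$ is an extended regular expression with language $\{\alpha\}$. If $S$ and $T$ are extended regular expressions, then so are $ST$, $S|T$, $S^*$, $S\cap T$, and $\neg S$. The first three have their usual meaning, while $L(S\cap T)=L(S)\cap L(T)$ and $L(\neg S)=\Sigma^*\setminus L(S)$. An expression without $\cap$ and $\neg$ is \emph{ordinary}. The \emph{length} of an expression is the number of nodes in its parse tree, and we identify a node with the subexpression below it. A node labeled $\cap$ or $\neg$ is an \emph{extended node}.

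The \emph{positions} of $Q$ are $0,\ldots,n$. The \emph{match matrix} $M(v)$ of a node $v$ is the Boolean matrix indexed by positions with $M(v)[i,j]=1$ iff $i\leq j$ and $Q[i+1..j]\in L(v)$. The answer to the problem is $M(R)[0,n]$. All matrix products below are Boolean.

\begin{lemma}[Fischer and Meyer~\cite{FM}]\label{lem:closure}
The reflexive transitive closure of a directed graph on $r$ vertices can be computed in $O(r^\omega)$ time and $O(r^2)$ space.
\end{lemma}

A match matrix is easily obtained from those of the children~\cite{HU,BGJ}. Leaves, unions, intersections, and complements are handled entry by entry in $O(n^2)$ time. A concatenation is a product and a star is a closure, and each takes $O(n^\omega)$ time. We call this \emph{direct evaluation} of a node.

For an ordinary expression $S$ we use the version of Thompson's automaton $N(S)$ given in~\cite{Bille}. Each node $v$ of the parse tree owns two states $\theta_v$ and $\phi_v$, and contributes the following transitions.
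\begin{itemize}
\item A leaf labeled $\alpha$ contributes an $\alpha$-transition $(\theta_v,\phi_v)$.
\item A concatenation of $u$ and $u'$ contributes $\epsilon$-transitions $(\theta_v,\theta_u)$, $(\phi_u,\theta_{u'})$, $(\phi_{u'},\phi_v)$.
\item A union of $u$ and $u'$ contributes $\epsilon$-transitions $(\theta_v,\theta_u)$, $(\theta_v,\theta_{u'})$, $(\phi_u,\phi_v)$, $(\phi_{u'},\phi_v)$.
\item A star of $u$ contributes $\epsilon$-transitions $(\theta_v,\theta_u)$, $(\theta_v,\phi_v)$, $(\phi_u,\phi_v)$, $(\phi_u,\theta_u)$.
\end{itemize}
Let $\theta$ and $\phi$ be the states of the root. The paths from $\theta$ to $\phi$ spell exactly the strings of $L(S)$. Every state is incident to $O(1)$ transitions. Every transition joins states of the same node, of a parent and its child, or of two siblings.

The \emph{product graph} $G(S)$ has a vertex $(q,j)$ for each state $q$ and position $j$. An $\epsilon$-transition $(p,q)$ gives an edge $(p,j)\to(q,j)$ for every $j$. An $\alpha$-transition $(p,q)$ with $\alpha\in\Sigma$ gives an edge $(p,j-1)\to(q,j)$ whenever $Q[j]=\alpha$. Thus $G(S)$ has bounded degree, and $(q,j)$ is reachable from $(p,i)$ iff $i\leq j$ and some path from $p$ to $q$ spells $Q[i+1..j]$.

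We also allow $S$ to have \emph{pseudo-leaves}. A pseudo-leaf $z$ carries a symbol of its own outside $\Sigma$ and stands for an extended expression, whose match matrix we denote by $M(z)$. Its transition gives no edges in $G(S)$.

\begin{lemma}\label{lem:subst}
Let $S'$ be obtained from $S$ by replacing each pseudo-leaf with the expression it stands for. For every pseudo-leaf $z$ and every entry $M(z)[i,j]=1$, add the edge $(\theta_z,i)\to(\phi_z,j)$ to $G(S)$. Then $M(S')[i,j]=1$ iff $(\phi,j)$ is reachable from $(\theta,i)$ in the augmented graph.
\end{lemma}
\begin{proof}
Substitution of languages for symbols commutes with concatenation, union, and star. Hence $Q[i+1..j]\in L(S')$ iff this string arises from the label of a path from $\theta$ to $\phi$ by replacing each occurrence of a pseudo-leaf's symbol with a string of that pseudo-leaf's language. Each such replacement corresponds to an added edge, and each other transition on the path corresponds to an edge of $G(S)$.
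\end{proof}

\section{From Large to Small Expressions}\label{sec:reduce}
This section reduces the general problem to a reachability problem for short ordinary expressions.

\subsection{Clustering Parse Trees}
Suppose that some nodes of the parse tree of $R$ are \emph{marked}. A \emph{cluster} is a connected component of the unmarked nodes. A \emph{hole} of a cluster is a marked node whose parent is in the cluster.

\begin{lemma}\label{lem:cluster}
Given an integer $x\geq1$, we can in $O(m)$ time mark $O(k+m/x)$ nodes, including all extended nodes, so that every cluster has at most $x$ nodes and at most one hole. The number of clusters is $O(1+k+m/x)$.
\end{lemma}
\begin{proof}
Traverse the tree bottom-up. Let $s(v)$ be $1$ plus the sum of $s(u)$ over the unmarked children $u$ of $v$, and mark $v$ if $s(v)>x$. Each mark accounts for more than $x$ nodes, and no node is counted for two marks. So there are at most $m/x$ marks, and each cluster has at most $x$ nodes. Next mark all extended nodes, and call the marks made so far \emph{primary}. Finally, mark every node with two children whose subtrees both contain a primary mark. There are no more such nodes than primary marks.

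Suppose a cluster had two holes. Neither is an ancestor of the other, so their lowest common ancestor lies in the cluster. The subtree of each hole contains a primary mark, so this ancestor would have been marked, a contradiction. The top node of each cluster is the root or a child of a marked node, which bounds the number of clusters.
\end{proof}

For a cluster $C$, let $S_C$ be the ordinary expression formed by the nodes of $C$, with the hole (if any) turned into a pseudo-leaf. It has length at most $x+1$.

\subsection{Evaluating Large Expressions}
Let $S$ be an ordinary expression, and let $K$ be a set of at most four \emph{distinguished} states of $N(S)$. The \emph{summary} of $(S,K)$ is the reachability relation of $G(S)$ restricted to $K\times\{0,\ldots,n\}$. It is a Boolean matrix of dimension $O(n)$.

\begin{lemma}\label{lem:reduction}
Suppose that summaries of expressions of length at most $x+1$ can be computed in $O(\tau)$ time and $O(n^2+x)$ space. Then $M(R)$ can be computed in $O(m+(1+k+m/x)(n^\omega+\tau))$ time and $O(n^2+m+x)$ space.
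\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:cluster}. Working bottom-up, we compute the match matrix of every marked node and of the top node of every cluster. A marked node is evaluated directly, since each of its children is marked or is the top of a cluster.

For a cluster $C$ with hole $z$, compute the summary of $S_C$ with $K=\{\theta,\phi,\theta_z,\phi_z\}$. View it as a graph on $K\times\{0,\ldots,n\}$, add the edges given by $M(z)$, and take the closure. Any path in the augmented graph of Lemma~\ref{lem:subst} from $(\theta,i)$ to $(\phi,j)$ splits at the added edges into paths that the summary records. Hence the closure contains the match matrix of the top of $C$. If $C$ has no hole, the summary for $K=\{\theta,\phi\}$ already contains it. Each marked node and each cluster thus takes $O(n^\omega+\tau)$ time.

For the space, we evaluate the larger subtree first at every node with two children, and discard a matrix once it has been used, as in~\cite{BGJ}. A matrix is then kept waiting only while we work in a subtree of at most half the size. So $O(\log m)$ matrices of $O(n^2)$ bits are stored at any time. Since $w\geq\log m$, they fit in $O(n^2+\log m)$ words.
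\end{proof}

\section{A Simple Algorithm}\label{sec:simple}
For an expression of length at most $x+1$, the product graph has $O(nx)$ vertices and edges. Searching it from each of the $O(n)$ vertices in $K\times\{0,\ldots,n\}$ gives the summary in $O(n^2x)$ time. With $x=\lceil n^{\omega-2}\rceil$, Lemma~\ref{lem:reduction} then yields $O(kn^\omega+n^2m)$ time for $k\geq1$. This is the basic bound of~\cite{BGJ}.

To prove Theorem~\ref{thm:main} we need summaries in $O(n^\omega)$ time for $x$ as large as $n$, where the searches take cubic time. Applying matrix multiplication along one dimension of the product graph does not help. One product for each node of the expression costs $O(xn^\omega)$, and one product of transition matrices for each character of $Q$ costs $O(nx^\omega)$. In both cases a matrix product is spent on a strip of the graph of constant width. We next arrange for each product to cover a block that is large in both dimensions.

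\section{Overcoming the All-Positions Bottleneck}\label{sec:fast}
Fix an ordinary expression $S$ of length $t\leq n+1$ and a set $K$ of distinguished states.

\subsection{Pieces and Separator Trees}
A \emph{piece} $P$ is a connected set of nodes in the parse tree of $S$, and $V(P)$ is the set of the $2|P|$ states they own. A \emph{boundary edge} of $P$ is a tree edge with exactly one endpoint in $P$. A state of $V(P)$ is a \emph{terminal} of $P$ if it is distinguished or is joined by a transition, in either direction, to a state outside $V(P)$.

A piece with at most three boundary edges has $O(1)$ terminals. Indeed, if a transition joins a state of $v\in P$ to a state outside $V(P)$, then the parent, a child, or the sibling of $v$ is outside $P$. In each case $v$ is at distance at most one from an endpoint of a boundary edge.

The separator tree of~\cite{Bille} repeatedly cuts a piece at a balanced edge. Boundary edges may then accumulate as the recursion deepens. We prevent this with an occasional second cut, obtaining pieces of bounded external degree as in Frederickson's tree partitions~\cite{Frederickson}.

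\begin{lemma}\label{lem:split}
A piece $P$ with at least two nodes and at most three boundary edges can be partitioned in $O(|P|)$ time into two or three pieces, each with at most three boundary edges and at most $\frac56|P|$ nodes.
\end{lemma}
\begin{proof}
Find a node whose removal leaves components of at most $|P|/2$ nodes. Since degrees are at most three, the largest component has at least $(|P|-1)/3$ nodes. Cutting the edge to that component gives two pieces with at most $(2|P|+1)/3\leq\frac56|P|$ nodes each. Together they have at most five boundary edges, counting the cut edge twice. So neither has more than four, and at most one has four.

If one has four, attach these edges to it as pendant edges and consider the smallest subtree containing them. This subtree has four leaves and maximum degree three. It therefore has exactly two nodes of degree three, and both lie in the piece. Cut an edge on the path between them. Each side keeps two of the old boundary edges and gains one. All steps take linear time.
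\end{proof}

The \emph{separator tree} of $S$ has the whole parse tree as its root. The children of a piece are given by Lemma~\ref{lem:split}, and the leaves are single nodes. The depth is $O(\log t)$, so the tree is built in $O(t\log t)$ time. For $r\geq1$, let $\PP_r$ be the set of maximal pieces in the separator tree that have at most $r$ nodes. Each $\PP_r$ is a partition of the parse tree, and $\PP_r$ refines $\PP_{2r}$.

\begin{lemma}\label{lem:count}
We have $|\PP_r|=O(1+t/r)$, and each piece of $\PP_{2r}$ is a union of at most $36$ pieces of $\PP_r$.
\end{lemma}
\begin{proof}
Let $P$ be a piece of the separator tree with $|P|>r$. For $i\geq0$, consider the pieces of the separator tree that are contained in $P$ and whose sizes lie in the interval $(r(6/5)^i,\,r(6/5)^{i+1}]$. By Lemma~\ref{lem:split} none of them contains another. They are thus disjoint, and there are at most $(5/6)^i|P|/r$ of them. Summing over $i$, at most $6|P|/r$ pieces contained in $P$ have more than $r$ nodes. Every member of $\PP_r$ inside $P$ is a child of one of these, so there are at most $18|P|/r$ such members.

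Apply this to the root and to the pieces of $\PP_{2r}$. If one of them has at most $r$ nodes, it is itself a member of $\PP_r$.
\end{proof}

\subsection{A Recursive Reachability Algorithm}
Let $\bar n$ be the smallest power of two that is at least $n+1$. Pad $Q$ with a character that labels no transition, so that the positions are $0,\ldots,\bar n-1$. Edges never lead to an earlier position, so reachability among the original vertices is unchanged.

Let $r\leq\bar n$ be a power of two. An \emph{$r$-tile} is a vertex set $V(P)\times J$, where $P\in\PP_r$ and $J=\{ar,\ldots,(a+1)r-1\}$ for an integer $a$ with $0\leq a<\bar n/r$. The $r$-tiles partition the vertices of $G(S)$. By Lemma~\ref{lem:count}, each $2r$-tile is a union of at most $72$ $r$-tiles. A vertex $(q,j)$ of the tile $V(P)\times J$ is a \emph{port} if $q$ is a terminal of $P$, or if $j$ is the first or last element of $J$.

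\begin{lemma}\label{lem:ports}
For every $r$ the following hold.
\begin{itemize}
\item[(i)] An $r$-tile has $O(r)$ ports.
\item[(ii)] If an edge of $G(S)$ joins two different $r$-tiles, then each endpoint is a port of its tile.
\item[(iii)] A port of a $2r$-tile is a port of the $r$-tile that contains it.
\end{itemize}
\end{lemma}
\begin{proof}
There are $O(1)$ terminals, each at $r$ positions, and at most $2r$ states, each at two extreme positions. This gives (i).

For (ii), consider an edge $(p,j)\to(q,j')$ between different tiles. If $p$ and $q$ belong to different pieces, both are terminals. Otherwise $j$ and $j'=j+1$ lie in different intervals, so $j$ ends one interval and $j'$ begins the next.

For (iii), a terminal of a piece is also a terminal of the smaller piece that contains it. Likewise, an extreme position of an interval is an extreme position of one of its halves.
\end{proof}

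The \emph{table} of a tile $U$ is the Boolean matrix that records, for all ports $y$ and $y'$ of $U$, whether some path from $y$ to $y'$ stays inside $U$. Paths of length zero count. For an $r$-tile $U$ we compute it as follows.
\begin{description}
\item[$\Table(U)$:]\mbox{}
\begin{enumerate}
\item If $r=1$, then $U$ has two vertices. Inspect the edges between them and return the table.
\item Otherwise let $U_1,\ldots,U_l$ be the $(r/2)$-tiles in $U$. Form a graph $H$ on all their ports, with
\begin{enumerate}
\item an edge for every $1$ in each of $\Table(U_1),\ldots,\Table(U_l)$, and
\item every edge of $G(S)$ that joins two different tiles among $U_1,\ldots,U_l$.
\end{enumerate}
\item Return the reflexive transitive closure of $H$, restricted to the ports of $U$.
\end{enumerate}
\end{description}

\begin{lemma}\label{lem:correct}
$\Table(U)$ returns the table of $U$.
\end{lemma}
\begin{proof}
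We use induction on $r$, the case $r=1$ being clear. By Lemma~\ref{lem:ports}(ii) and (iii), the edges in step 2(b) and the ports of $U$ all lie in $H$, so the procedure is well defined. Each edge of $H$ stands for a path inside $U$, and hence every reported pair is connected inside $U$.

Conversely, take a path inside $U$ between two ports of $U$, and cut it at the edges that join different tiles $U_i$. Each remaining subpath stays in one $U_i$. Its ends are ports of $U_i$, by Lemma~\ref{lem:ports}(ii) at a cut and by Lemma~\ref{lem:ports}(iii) at the two ends of the whole path. So each subpath gives an edge of type (a), and each cut edge is an edge of type (b). Together they form a path in $H$.
\end{proof}

\subsection{Implementing the Algorithm}
We compute the tables one scale at a time, for $r=1,2,4,\ldots$, and keep only those of the two latest scales.

\begin{lemma}\label{lem:tables}
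Let $s$ be a power of two with $t\leq s\leq\bar n$. The tables of all $s$-tiles can be computed in $O(ns^{\omega-1})$ time and $O(ns)$ space.
\end{lemma}
\begin{proof}
Building the separator tree and listing the states and terminals of each piece in $\PP_1,\PP_2,\PP_4,\ldots,\PP_s$ takes $O(s\log s)$ time. Now consider an $r$-tile. Its graph $H$ has $O(r)$ vertices, by Lemma~\ref{lem:ports}(i) and $l\leq72$. The edges of type (a) are copied in $O(r^2)$ time. To find those of type (b), we generate the $O(1)$ edges of $G(S)$ leaving each vertex of $H$ and look up their heads in the vertex list of $H$. This also takes $O(r^2)$ time. By Lemma~\ref{lem:closure}, the tile is therefore handled in $O(r^\omega)$ time.

By Lemma~\ref{lem:count} the number of $r$-tiles is $O((1+t/r)\,\bar n/r)$, which is $O(sn/r^2)$ for $r\leq s$. Since $\omega>2$, the total time is
\[
\sum_{r=1,2,4,\ldots,s}O\left(\frac{sn}{r^2}\cdot r^\omega\right)=O(ns^{\omega-1}).
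\]
The tables of one scale have $O(sn/r^2)\cdot O(r^2)=O(ns)$ entries, and a closure needs $O(r^2)=O(ns)$ working space.
\end{proof}

For $s=\bar n$ there is a single tile, namely all of $G(S)$. Distinguished states are terminals, so its table contains the summary. This proves the following.

\begin{lemma}\label{lem:summary}
The summary of an ordinary expression of length at most $n+1$ can be computed in $O(n^\omega)$ time and $O(n^2)$ space.
\end{lemma}

Now apply Lemma~\ref{lem:reduction} with $x=n$ and $\tau=n^\omega$. The running time is $O(m+(1+k+m/n)n^\omega)$, which is $O(kn^\omega+mn^{\omega-1})$ for $k\geq1$, and the space is $O(n^2+m)$. This proves Theorem~\ref{thm:main}.

\subsection{Expressions with Few Costly Operators}
When $t$ is much smaller than $n$, it pays to stop merging at scale $t$. For $p,q\in K$, let $M_{pq}$ be the matrix with $M_{pq}[i,j]=1$ iff $(q,j)$ is reachable from $(p,i)$ in $G(S)$.

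\begin{lemma}\label{lem:multiply}
For any Boolean $(n+1)\times(n+1)$ matrix $X$, the products $XM_{pq}$ and $M_{pq}X$ can be computed in $O(n^2t^{\omega-2})$ time.
\end{lemma}
\begin{proof}
Let $s$ be the smallest power of two with $s\geq t$, and pad $X$ with zeros to dimension $\bar n$. The $s$-tiles $U_1,\ldots,U_{\bar n/s}$ each contain all states and cover consecutive intervals of positions. Compute their tables $D_1,D_2,\ldots$ by Lemma~\ref{lem:tables}. Let $E_b$ be the adjacency matrix of the edges from the ports of $U_b$ to the ports of $U_{b+1}$. There are no other edges between tiles.

Process the rows of $X$ in groups of $s$. For one group, let $X_b$ be the matrix with one column for each port of $U_b$, in which the column of $(p,j)$ is column $j$ of the group and all other columns are zero. Compute
\[
Y_1=X_1D_1,\qquad Y_b=(X_b\vee Y_{b-1}E_{b-1})D_b\quad\text{for }b>1.
\]
A path that ends in $U_b$ either starts there or enters it exactly once, from $U_{b-1}$. By induction, $Y_b[i,y]=1$ iff the port $y$ is reachable from some $(p,j)$ with $X[i,j]=1$. The columns of the ports $(q,j)$ therefore give the group's rows of $XM_{pq}$.

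In total we perform $O((n/s)^2)$ products of dimension $O(s)$. This takes $O(n^2s^{\omega-2})$ time, which also covers the cost of the tables. For $M_{pq}X$, reverse all edges, transpose the matrices, and sweep from right to left.
\end{proof}

We can now prove Theorem~\ref{thm:refined}. Call an extended node \emph{outermost} if it has no extended proper ancestor. Suppose the match matrices of the outermost extended nodes are known, and replace these nodes by pseudo-leaves. The augmented graph of Lemma~\ref{lem:subst} has $O(nm+kn^2)$ edges, and one search from $(\theta,0)$ decides the problem. This is within the claimed time.

To compute these matrices, cluster the subtree of each outermost extended node as in Lemma~\ref{lem:cluster} with $x=m$. The only primary marks are then the extended nodes, so there are $O(k)$ marked nodes and clusters in total. A marked node is extended, or is a union or concatenation of two impure operands. Only the concatenations need more than $O(n^2)$ time, and they are costly. Hence the marked nodes take $O(kn^2+cn^\omega)$ time. For a cluster $C$ there are two cases.
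\begin{description}
\item[Case 1:] $|C|>n$, or $C$ contains a star above its hole. Apply the algorithm of Theorem~\ref{thm:main} to $S_C$, treating the hole (if any) as an extended node whose matrix is already known. This takes $O(n^\omega+|C|n^{\omega-1})$ time. The first term is dominated by the second if $|C|>n$. Otherwise we charge it to the star, which is costly. The total is $O(cn^\omega+mn^{\omega-1})$.

\item[Case 2:] $|C|\leq n$, and $C$ has no star above a hole. If $C$ has a hole $z$, its symbol occurs at most once in any string of $L(S_C)$. By Lemma~\ref{lem:subst}, the match matrix of the top of $C$ is then
\[
M_{\theta\phi}\ \vee\ M_{\theta\theta_z}\,M(z)\,M_{\phi_z\phi}.
\]
Without a hole it is just $M_{\theta\phi}$. At most three applications of Lemma~\ref{lem:multiply}, one with the identity matrix as $X$, compute it in $O(n^2|C|^{\omega-2})$ time. There are $O(k)$ clusters of total size at most $m$, and $0<\omega-2\leq1$. By concavity the total is $O(n^2k^{3-\omega}m^{\omega-2})$.
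\end{description}
Since $k\leq m$, the last bound also covers the terms $kn^2$. This proves Theorem~\ref{thm:refined}.

\section{Reductions from Clique Detection}\label{sec:clique}
We now prove Theorem~\ref{thm:reduction}. Listing small cliques in a string and searching for a triangle among them is the approach of~\cite{ABV,NNT}. Here the string does not depend on the graphs, which allows one expression to test many graphs.

The alphabet is $\{0,1,\#\}$, and all graphs are simple with vertex set $[\nu]=\{1,\ldots,\nu\}$. For $X\subseteq[\nu]$ with $|X|=h$, let $\chi(X)\in\{0,1\}^\nu$ be its characteristic string. The \emph{record} of $X$ is $\#\chi(X)\chi(X)$, and its \emph{midpoint} is the position between the two copies of $\chi(X)$. Let $Q$ consist of four copies of the list of all records. Then $n=O(\nu^{h+1})$.

For a graph $F$, let $\Gamma_F(X)$ be the set of vertices adjacent to every vertex of $X$. We need expressions $\mathit{Step}_F$ and $\mathit{Eq}$ with the following behavior on substrings that start at the midpoint of a record of $X$.
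\begin{itemize}
\item $\mathit{Step}_F$ matches iff $X$ is a clique of $F$ and the substring ends at the midpoint of a later record of some $Y\subseteq\Gamma_F(X)$.
\item $\mathit{Eq}$ matches iff the substring ends at the midpoint of a later record of $X$.
\end{itemize}
Let $W=(0|1|\#)^*$, and let $B$ be the concatenation of $\nu$ copies of $(0|1)$. We write $\bigcup$ for iterated union. An empty union is read as $\#\#$, which matches no substring of $Q$. Define
\[
R=W\#B\,\Big(\mathit{Eq}\ \cap\ \bigcup_F\mathit{Step}_F\,\mathit{Step}_F\,\mathit{Step}_F\Big)\,W,
\]
where $F$ ranges over the given graphs.

The prefix $W\#B$ matches exactly the prefixes of $Q$ that end at a midpoint. Hence $R$ matches $Q$ iff there are a graph $F$ and records of sets $X_0,X_1,X_2,X_3$, in this order, such that $X_3=X_0$ and, for $i=0,1,2$, the set $X_i$ is a clique with $X_{i+1}\subseteq\Gamma_F(X_i)$. In that case $X_0,X_1,X_2$ are completely joined to each other. They are disjoint because $F$ has no loops, so their union is a clique on $3h$ vertices. Conversely, such a clique can be split into $X_0,X_1,X_2$, and the four records can be taken from the four copies of the list. It remains to construct $\mathit{Step}_F$ and $\mathit{Eq}$.

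For part (a), let $\pi(Z)$ be $B$ with the factors outside $Z\subseteq[\nu]$ replaced by $0$. It matches $\chi(Y)$ iff $Y\subseteq Z$. Put
\[
\mathit{Step}_F=\bigcup_{X\text{ an $h$-clique of }F}\chi(X)\,W\#\,\pi(\Gamma_F(X)),
\qquad
\mathit{Eq}=\bigcup_{|X|=h}\chi(X)\,W\#\,\chi(X).
\]
Starting at a midpoint, the first $\nu$ characters determine the alternative. The final $\#$ and the $\nu$ digits after it force the substring to end at a later midpoint and test the set of that record. Both expressions are ordinary and have length $O(\nu^{h+1})$. So $k=1$ and $m=O(g\nu^{h+1})$.

For part (b), let $B_u$ be $B$ with factor $u$ replaced by $1$, and let $B_{uv}$ be $B$ with factors $u$ and $v$ replaced by $1$. Let $\bar B_u$ be $B$ with factor $u$ replaced by $0$. Let $I_F$ be the set of ordered pairs of nonadjacent vertices of $F$, including the pairs $(u,u)$. Put
\begin{align*}
\mathit{Step}_F&=(W\#B)\ \cap\ \neg\Big(\bigcup_{(u,v)\in I_F}B_u\,W\#\,B_v\ \ \Big|\ \bigcup_{(u,v)\in I_F,\ u\neq v}B_{uv}\,W\Big),\\
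\mathit{Eq}&=(W\#B)\ \cap\ \neg\Big(\bigcup_{u\in[\nu]}B_u\,W\#\,\bar B_u\Big).
\end{align*}
Starting at the midpoint of a record of $X$, the operand $W\#B$ forces the substring to end at the midpoint of a later record, say of $Y$. The complement in $\mathit{Step}_F$ excludes a nonadjacent pair in $X\times Y$ and a nonadjacent pair of distinct vertices in $X$. The complement in $\mathit{Eq}$ says that $X\subseteq Y$, which means $X=Y$ because both sets have size $h$. Each expression has length $O(\nu^3)$ and two extended operators. So $k=6g+3$ and $m=O(g\nu^3)$.

In both parts the instance can be written down within the stated time. This proves Theorem~\ref{thm:reduction}.

\begin{corollary}\label{cor:barrier}
Let $0<\varepsilon<1$. Suppose that either
\begin{itemize}
\item[(i)] all instances with $k=1$ can be solved in $O(mn^{\omega-1-\varepsilon})+n^{O(1)}$ time, or
\item[(ii)] all instances can be solved in $O(kn^{\omega-\varepsilon}+mn^{\omega-1})+n^{O(1)}$ time.
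\end{itemize}
Then for every sufficiently large $h$ there are $\gamma,\delta>0$ such that the following holds. Given $g\geq\nu^\gamma$ graphs on $\nu$ vertices, we can decide in $O(g\nu^{\omega h-\delta})$ time whether one of them has a clique on $3h$ vertices.
\end{corollary}
\begin{proof}
In case (i), part (a) gives time $O(g\nu^{(h+1)(\omega-\varepsilon)})+n^{O(1)}$. In case (ii), part (b) gives the same plus $O(g\nu^{3+(h+1)(\omega-1)})$. For large $h$, both exponents and the exponent of the construction time are less than $\omega h$. The term $n^{O(1)}$ is absorbed when $\gamma$ is large enough.
\end{proof}

In the same way, part (a) with $g=1$ turns an $O((n+m)^{\omega-\varepsilon})$ time algorithm for one intersection into an $O(\nu^{\omega h-\delta})$ time algorithm for a single graph.

The corollary also applies with $\omega=3$. A clique on $3h+j$ vertices can be detected by testing the common neighborhoods of the at most $\nu^j$ cliques on $j$ vertices. So any algorithm that improves the term $n^2m$ polynomially, even for $k=1$ and with an additive $n^{O(1)}$ term, beats exhaustive search for large cliques by a polynomial factor. The known methods for doing so are algebraic, which explains our reliance on fast matrix multiplication.

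\section{Remarks and Open Problems}\label{sec:remarks}
The results of Sec.~\ref{sec:clique} are reductions and not unconditional lower bounds. Assuming that batches of graphs cannot be handled faster is stronger than the usual clique hypothesis, and other hypotheses of this kind have recently been refuted~\cite{AV}. Theorems~\ref{thm:main} and~\ref{thm:refined} do not depend on any such assumption.

Further operators are easy to add to Theorem~\ref{thm:main}. If the match matrix of an operator can be computed from those of its operands in time $T$, we mark its occurrences like extended nodes and pay $O(T+n^\omega)$ for each. For bounded repetition with bounds at most $b\geq2$, repeated squaring gives $T=O(n^\omega\log b)$~\cite{BGJ}.

The proof of Theorem~\ref{thm:main} uses little about the string. Replace $Q$ by a labeled tree with $n$ nodes and maximum degree three. Let the atoms of $R$ be moves along labeled edges in either direction, so that each subexpression defines a binary relation on the nodes. We can then use the partitions $\PP_r$ of this tree in place of the intervals, and the endpoints of boundary edges in place of the extreme positions. There are still $O((n/r)^2)$ tiles at scale $r$, each with $O(r)$ ports. Hence the same time bound holds for such path queries with intersection and complement.

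Two questions remain. The first is whether $O(mn^\omega)$ can be improved polynomially when $k=\Theta(m)$ and $m$ is polynomial in $n$. Theorem~\ref{thm:reduction}(b) comes close to this regime and suggests that one would have to process many matrix products faster than one at a time. The second is whether the time of Theorem~\ref{thm:main} can be achieved in space polynomially smaller than $n^2$, apart from the $O(m)$ words for the expression.

\end{document}
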